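# A Short Proof of the Complexity of Conditional Value-at-Risk for Reachability and Mean Payoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Křetínský and Meggendorfer classified the complexity of meeting expectation, value-at-risk (VaR) and conditional value-at-risk (CVaR) constraints in Markov decision processes with weighted-reachability and mean-payoff objectives. We give a short proof of this classification and of the accompanying memory bounds. By the Rockafellar–Uryasev formula, all three kinds of constraint are lower bounds on the expectation of a non-decreasing function of the payoff, so one argument handles them together. The proof also improves the upper bound for general multi-dimensional mean-payoff queries from EXPSPACE to PSPACE.

## 1 Introduction

**Markov decision processes (MDP)** describe systems driven partly by a controller and partly by chance. Once the controller fixes a strategy, the payoff of a run becomes a random variable. We consider two payoffs: the reward of the target state reached (*weighted reachability*) and the long-run average reward (*mean payoff*).

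**Risk-averse control** constrains the lower tail of this random variable as well as its mean. Two measures of the tail are common:

- The *value-at-risk* at level $p$ is the $p$-quantile of the payoff.
- The *conditional value-at-risk* at level $p$ is the average of the lowest $p$-fraction of the outcomes.

Křetínský and Meggendorfer [KM18] asked when one strategy can meet given lower bounds on expectation, VaR and CVaR. Their main result is a classification. In one dimension the problem is in P. In many dimensions it is NP-complete for weighted reachability. For mean payoff it is then NP-hard, in PSPACE without VaR constraints, and in EXPSPACE with them.

**Our contribution.** We prove the whole classification (Theorem 4.1), with PSPACE in place of EXPSPACE.

The original proof works from the definition of CVaR. It guesses the VaR and adds variables and constraints that isolate the worst outcomes and check the guess. It needs separate results on how CVaR behaves under stochastic dominance, mixtures and partitions. It also imports the multi-objective characterizations of [EKVY08, BBC+14, CKK17]. Three observations let us do without these.

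- *The quantile never has to be checked.* CVaR is a maximum, over a real parameter $t$, of expectations. Every $t$ therefore certifies a lower bound, whether or not it is the VaR (Section 3).
- *One flow equation describes where runs can end.* The law of the state at any finite time satisfies the equation, and so does every limit of these laws. No quotient or other preprocessing of the MDP is needed (Section 5).
- *Few payoff vectors per end component suffice.* In dimension $d$, Jensen's inequality and Carathéodory's theorem leave at most $3d+1$ of them. This replaces the exponentially large program of [KM18] (Section 6).

Of MDP theory we assume only the three classical facts in Section 2, none of which concerns risk or multiple objectives.

### 1.1 Related work

**CVaR.** The only earlier proof of the classification that we know is that of [KM18]. From it we keep the enumeration of thresholds, the idea of averaging inside end components, and the outline of the hardness reduction. The maximum formula is due to Rockafellar and Uryasev [RU00, RU02]. It has often been applied to discounted and total costs in MDP [BO11, CG14], also together with occupation measures [HJ15, CCP16]. Later work treats CVaR of accumulated weights [PB20, Meg22].

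**Flows and frequencies.** Linear descriptions of long-run behaviour appear in [HK84, EKVY08, BBC+14], and strategies that switch mode at a random time appear in [KV02, BBC+14]. Pathwise frequency bounds go back to [RV89, RV91]. Almost-sure attainment by a sequence of perturbed strategies is in [BBC+14, CKK17]. Lemmas 5.1 and 6.4 are versions of these known results, and we prove both in full.

**Multiple objectives and other risk measures.** Grouping runs by the set of thresholds they meet is an idea of [CKK17]. Carathéodory's theorem is a familiar way to bound the size of a mixture of strategies; see [MR25]. Cumulative prospect theory is analysed through achievable outcome distributions in [BCMW25].

## 2 Preliminaries

### 2.1 Basic definitions

Vectors are compared coordinatewise, $x^+=\max(x,0)$, and "a.s." means almost surely.

**Markov decision processes.** An MDP has a finite set $S$ of states, an initial state $s_0$ and a finite set $A$ of actions. Each action $a$ is available in exactly one state $s(a)$ and has a rational successor distribution $\Delta(a)\in\mathbb R^S$. Every state $s$ has a non-empty set $\mathrm{Av}(s)$ of available actions. With $\mathbf 1_s$ the unit vector of $s$, put
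$$\partial a=\Delta(a)-\mathbf 1_{s(a)}\in\mathbb R^S .$$
The coordinates of $\partial a$ sum to zero.

**Strategies.** A strategy has a countable memory, which is initialized at random and updated at random after each transition. It draws the next action according to the current state and memory. This defines a random run $s_0a_0s_1a_1\cdots$. A strategy is *memoryless* if it has one memory element, *two-memory* if it has two, and *deterministic* if it makes no random choices.

**End components.** An end component is a non-empty set of actions, together with their states, that is closed under successors and strongly connected. The maximal ones (MECs) are pairwise disjoint.

**Fact 1** [dA97]. *The MECs are computable in polynomial time. Under every strategy, almost every run eventually uses only the states and actions of one MEC.*

We write $C$ for this random MEC.

### 2.2 Random variables on runs

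**Mean payoff.** For a reward function $r:S\to\mathbb Q^d$, the mean payoff is
$$X=\liminf_{n\to\infty}\frac1n\sum_{k<n}r(s_k),$$
taken in each coordinate.

**Fact 2** [Put94, Ch. 9]. *For $d=1$, some deterministic memoryless strategy maximizes $\mathbb E[X]$ from all initial states at once.*

(The textbook takes the limit outside the expectation. The form above follows by Fatou's lemma, since the two orders agree for memoryless strategies.)

**Fact 3** [RV91, Put94]. *For $d=1$, each MEC $M$ has a rational value $w_M$, computable in polynomial time, such that*

1. *$X\le w_C$ a.s. under every strategy, and*
2. *some deterministic memoryless strategy $\tau_M$ stays in $M$ and gives $X=w_M$ a.s. from every state of $M$.*

Fact 3 is also derived independently in Remark 6.5.

**Weighted reachability.** Here a set $T\subseteq S$ of targets is given. A run earns the reward of the first target it visits, or $0$ if it visits none. We may make the targets absorbing and put $r=0$ outside $T$. Then this payoff equals the mean payoff $X$. Moreover, $r$ is constant on each MEC $M$. With $w_M$ equal to that constant, *the conclusion of Fact 3 holds for weighted reachability in every dimension*.

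## 3 The conditional value-at-risk as a maximum

Let $Y$ be a bounded real random variable and $p\in(0,1)$. As in [KM18], define
$$\mathrm{VaR}_p(Y)=\sup\{x:\mathbb P[Y\le x]\le p\}$$
and, with $v=\mathrm{VaR}_p(Y)$,
$$\mathrm{CVaR}_p(Y)=\tfrac1p\Big(\mathbb E\big[Y\,\mathbf 1[Y<v]\big]+\big(p-\mathbb P[Y<v]\big)v\Big).$$
Part (b) of the next lemma is the Rockafellar–Uryasev formula.

**Lemma 3.1.**

(a) *$\mathrm{VaR}_p(Y)\ge t$ if and only if $\mathbb P[Y\ge t]\ge1-p$.*

(b) *$\mathrm{CVaR}_p(Y)=\max_{t\in\mathbb R}\mathbb E\big[t-\tfrac1p(t-Y)^+\big]$. If $Y$ takes finitely many values, the maximum is attained at one of them.*

*Proof.* Both conditions in (a) say that $\mathbb P[Y\le x]\le p$ for all $x<t$.

For (b), the distribution function of $Y$ is at most $p$ to the left of $v$ and exceeds $p$ to the right of $v$. Hence $\mathbb P[Y<v]\le p\le\mathbb P[Y\le v]$, and if $Y$ takes finitely many values then $v$ is one of them. Choose $\theta\in[0,1]$ so that $W=\mathbf 1[Y<v]+\theta\,\mathbf 1[Y=v]$ has mean $p$. Since $0\le W\le1$, every $t$ satisfies
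$$p\cdot\mathrm{CVaR}_p(Y)=\mathbb E[WY]=pt-\mathbb E[W(t-Y)]\ \ge\ pt-\mathbb E[(t-Y)^+],$$
with equality at $t=v$. ∎

## 4 Problem statement

An instance consists of an MDP, a $d$-dimensional reward function and a *query*
$$\mathbb E[X_j]\ge e_j,\qquad \mathrm{VaR}_{q_j}(X_j)\ge v_j,\qquad \mathrm{CVaR}_{p_j}(X_j)\ge c_j\qquad(j=1,\dots,d).$$
All numbers are rational, $p_j,q_j\in(0,1)$, and any constraint may be absent. The problem is to decide whether there is a *witness*, that is, a strategy under which $X$ satisfies the query.

**Theorem 4.1.**

1. *For $d=1$ and either payoff, the problem is in P, and two-memory witnesses suffice.*
2. *If $d$ is part of the input, the problem is NP-hard for either payoff, even with CVaR constraints only.*
3. *For weighted reachability, the problem is in NP, and in P for each fixed $d$. Two-memory witnesses suffice.*
4. *For mean payoff, the problem is in PSPACE, with all three kinds of constraint allowed.*

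The four parts are Corollary 5.4, Theorem 6.1, Corollary 6.2 and Theorem 6.6. Part 1 also settles Markov chains in any dimension, since without choices each coordinate can be checked separately.

All upper bounds start from one reformulation. For $t\in\mathbb R^d$, define $U_t:\mathbb R^d\to\mathbb R^{3d}$ and $b\in\mathbb Q^{3d}$ by
$$U_t(x)=\Big(x_j,\ \ \mathbf 1[x_j\ge v_j],\ \ t_j-\tfrac1{p_j}(t_j-x_j)^+\Big)_{j\le d},\qquad b=(e_j,\ 1-q_j,\ c_j)_{j\le d},$$
omitting the coordinates of absent constraints. By Lemma 3.1, for every bounded random vector $Y$,
$$Y\text{ satisfies the query}\iff \mathbb E[U_t(Y)]\ge b\ \text{ for some }t\in\mathbb R^d.\tag{$*$}$$
If $Y$ takes finitely many values, each $t_j$ can be chosen among the values of $Y_j$. Since $U_t$ is non-decreasing, increasing $Y$ preserves satisfaction.

## 5 Single dimension

### 5.1 Flows

We first determine the possible laws of $C$. A *flow* is a pair of non-negative vectors $y\in\mathbb R^A$ and $z\in\mathbb R^S$ such that $z$ vanishes outside the MECs and
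$$z=\mathbf 1_{s_0}+\sum_a y_a\,\partial a .$$
Summing coordinates gives $\sum_s z_s=1$. We write $z(M)=\sum_{s\in M}z_s$.

**Lemma 5.1.**

(a) *For every strategy there is a flow with $z(M)=\mathbb P[C=M]$ for all MECs $M$.*

(b) *For every flow there is a memoryless randomized rule, which in each state either plays an action or stops, that stops in each state $s$ with total probability $z_s$.*

*Proof.* (a) Let $\mu_n$ be the law of $s_n$. Then $\mu_{n+1}-\mu_n=\sum_a\mathbb P[a_n=a]\,\partial a$, so $\mu_n-\mathbf 1_{s_0}$ lies in the cone generated by the vectors $\partial a$. Finitely generated cones are closed. Hence any limit point $z$ of $(\mu_n)$ satisfies the flow equation for some $y\ge0$. By Fact 1, $z(M)=\lim_n\mathbb P[s_n\in M]=\mathbb P[C=M]$. These numbers sum to one, so $z$ vanishes outside the MECs.

(b) By the flow equation,
$$N_s:=z_s+\sum_{a\in\mathrm{Av}(s)}y_a=\mathbf 1_{s_0}(s)+\sum_a y_a\,\Delta(a)(s).$$
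In state $s$, stop with probability $z_s/N_s$ and play $a$ with probability $y_a/N_s$. States with $N_s=0$ are never entered. Let $N^k_s$ be the expected number of visits to $s$ before time $k$. Then $N^0=0$ and
$$N^{k+1}_s=\mathbf 1_{s_0}(s)+\sum_{a:\,y_a>0}\frac{N^k_{s(a)}}{N_{s(a)}}\,y_a\,\Delta(a)(s),$$
so $N^k\le N$ by induction. The expected duration is therefore finite, and the rule stops a.s. It stops in $s$ with probability at most $N_s\cdot z_s/N_s=z_s$. Both sides sum to one over $s$, so equality holds. ∎

### 5.2 Weighted reachability and mean payoff

**Randomization and memory are both needed.** The following example is a variant of those in [KM18].

**Example 5.2.** The initial state has reward $0$, a self-loop, and an action *go* that leads with equal probabilities to targets with rewards $3$ and $-1$. Let $\lambda$ be the probability of ever playing *go*. Then $\mathbb E[X]=\lambda$, $\mathrm{CVaR}_{1/2}(X)=-\lambda$ and $\mathbb P[X<0]=\lambda/2$. So $\mathbb E[X]\ge\frac12$, together with either $\mathrm{CVaR}_{1/2}(X)\ge-\frac12$ or $\mathrm{VaR}_{1/4}(X)\ge0$, holds exactly when $\lambda=\frac12$. A strategy that is deterministic or memoryless has $\lambda\in\{0,1\}$. △

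The next theorem covers multi-dimensional weighted reachability at no extra cost.

**Theorem 5.3.** *Let $d=1$, or let the payoff be weighted reachability. A witness exists if and only if, for some $t$ with each $t_j\in\{(w_M)_j: M\text{ a MEC}\}$, the linear program*
$$(y,z)\text{ is a flow},\qquad\sum_M z(M)\,U_t(w_M)\ge b\tag{$L_t$}$$
*is feasible. In that case there is a two-memory witness.*

*Proof.* Under a witness, $X$ satisfies the query, and hence so does $w_C\ge X$. Applying $(*)$ to $w_C$ gives a $t$ of the stated form with $\mathbb E[U_t(w_C)]\ge b$. The flow of Lemma 5.1(a) then solves $L_t$.

Conversely, take a solution of $L_t$. Follow the rule of Lemma 5.1(b), and when it stops in a MEC $M$, play $\tau_M$ forever. As the MECs are disjoint, the strategy only has to remember whether the rule has stopped. It achieves $\mathbb E[U_t(X)]=\sum_M z(M)\,U_t(w_M)\ge b$, so it is a witness by $(*)$. ∎

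**Corollary 5.4.** *For $d=1$ the problem is in P, and two-memory witnesses suffice.*

*Proof.* There are at most $|S|$ programs $L_t$, each of polynomial size. ∎

### 5.3 Single constraint queries

With one constraint, neither memory nor randomization is needed.

**Proposition 5.5.** *For $d=1$ and a single constraint, deterministic memoryless witnesses suffice.*

*Proof.* Now $U_t$ is real-valued. As above, a witness has $\mathbb E[U_t(w_C)]\ge b$ for some rational $t$. The variable $U_t(w_C)$ is a.s. the mean payoff of the reward that equals $U_t(w_M)$ on each MEC $M$ and $0$ elsewhere. Let $\tau$ be optimal for it as in Fact 2, and let $f(s)$ be the optimal value from $s$. Then $f(s_0)\ge b$. Also $f$ is constant on each MEC, since each of its states can be reached from the others a.s.

Call $M$ *final* if it contains a recurrent class of $\tau$. On such an $M$ we have $f=U_t(w_M)$. Replace $\tau$ by $\tau_M$ on every final MEC. The new strategy agrees with $\tau$ until it enters a final MEC, which happens a.s. If it enters at $s$, it obtains $U_t(X)=f(s)$ a.s., which is the expected value of $\tau$ from $s$. Hence $\mathbb E[U_t(X)]=f(s_0)\ge b$. ∎

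## 6 Multiple dimensions

### 6.1 NP-hardness of reachability and mean payoff

As in [KM18], one CVaR constraint per variable forces a deterministic choice.

**Theorem 6.1.** *The problem is NP-hard for either payoff, even with CVaR constraints only and rewards in $\{0,1,2\}$.*

*Proof.* It suffices to treat weighted reachability. Take a CNF formula with variables $x_1,\dots,x_n$. The initial state moves uniformly to one of the states $1,\dots,n$. In state $i$, the action *true* leads to a target labelled $x_i$. The action *false* leads to two targets labelled $\neg x_i$, with probabilities $\frac13$ and $\frac23$. Let $\lambda_i$ be the probability of playing *true*, given that state $i$ is reached.

Variable $x_i$ gets a dimension $i$. Its reward is $1$ at the target labelled $x_i$, $0$ at the less likely target labelled $\neg x_i$, and $2$ at all other targets. Put $p=\frac2{3n}$. Lemma 3.1(b) with $t=0,1,2$ gives
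$$\mathrm{CVaR}_p(X_i)=\max\Big\{0,\ 1-\frac{1-\lambda_i}2,\ 1-\frac{\lambda_i}2\Big\}.$$
We require $\mathrm{CVaR}_p(X_i)\ge1$, which holds exactly when $\lambda_i\in\{0,1\}$. The strategies that meet these $n$ constraints thus encode the truth assignments.

Each clause $K$ also gets a dimension, with reward $1$ at the targets labelled by its literals and $0$ elsewhere. Put $p'=1-\frac1{2n}$. Lemma 3.1(b) with $t=0,1$ gives
$$\mathrm{CVaR}_{p'}(X_K)=\tfrac1{p'}\Big(\mathbb P[X_K=1]-\tfrac1{2n}\Big)^+ .$$
Under an assignment, $\mathbb P[X_K=1]$ is $0$ if $K$ is false and at least $\frac1n$ if $K$ is true. We require $\mathrm{CVaR}_{p'}(X_K)\ge\frac1{2n}$, which holds exactly when $K$ is true. So a witness exists if and only if the formula is satisfiable. ∎

### 6.2 NP-completeness and strategies for reachability

**Corollary 6.2.** *For weighted reachability the problem is in NP, and in P for fixed $d$. Two-memory witnesses suffice.*

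*Proof.* In Theorem 5.3, guess $t$ and solve $L_t$. For fixed $d$, try all of the at most $|S|^d$ candidates. ∎

Under the attraction assumption of [KM18], the memory can be dropped.

**Proposition 6.3.** *For weighted reachability in any dimension, memoryless witnesses suffice if every strategy reaches $T$ a.s., or if $r\ge0$.*

*Proof.* Let $\sigma$ be the witness built from $(y,z)$ in Theorem 5.3. Let $\sigma'$ always pick among the available actions in proportion to $y$, and a fixed action where $y$ vanishes on all of them. Couple the two strategies until the rule stops. If it stops in a target, the payoffs agree. Otherwise $\sigma$ never reaches $T$ and earns $0$. This case has probability zero under the first hypothesis, and $\sigma'$ earns at least $0$ under the second. So $\sigma'$ a.s. earns at least as much as $\sigma$. ∎

### 6.3 Upper bound for mean payoff

For $d\ge2$ a MEC need not have a best payoff, so we replace $w_M$ by a polyhedron. A *circulation* of $M$ is a probability distribution $x$ on the actions of $M$ with $\sum_a x_a\,\partial a=0$. Put $r(x)=\sum_a x_a\,r(s(a))$ and
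$$D_M=\{g\in\mathbb R^d:\ g\le r(x)\text{ for some circulation }x\text{ of }M\}.$$

We apply the following strong law in each coordinate [HH80, Thm. 2.18]: if $(\xi_k)$ are martingale differences with $\sum_{k\ge1}\mathbb E[\xi_k^2]/k^2<\infty$, then $\frac1n\sum_{k\le n}\xi_k\to0$ a.s.

**Lemma 6.4.**

(a) *Under every strategy, $X\in D_C$ a.s.*

(b) *For each $g\in D_M$, some strategy stays in $M$ and gives $X\ge g$ a.s. from every state of $M$.*

*Proof.* (a) The vectors $\mathbf 1_{s_{k+1}}-\Delta(a_k)=\mathbf 1_{s_{k+1}}-\mathbf 1_{s_k}-\partial a_k$ are bounded martingale differences. The strong law and telescoping give $\frac1n\sum_{k<n}\partial a_k\to0$ a.s. So on almost every run, any limit point $x$ of the empirical action frequencies is a circulation of $C$. As $r(x)$ is a limit point of the average rewards, $X\le r(x)$.

(b) Let $g\le r(x)$ for a circulation $x$. Choosing uniformly among the actions of $M$ gives an irreducible Markov chain, whose stationary action frequencies form a circulation with all entries positive. Mixing a little of it into $x$ gives, for each $i\ge1$, a positive circulation $x^i$ with $r(x^i)>g-1/i$ in every coordinate.

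Let $\sigma_i$ pick actions in proportion to $x^i$. Its chain on $M$ is irreducible, and the circulation equation says that $x^i$ gives its stationary action frequencies. By the ergodic theorem there is $\ell_i\ge1$ such that $\ell_i$ steps of $\sigma_i$, from any state of $M$, collect expected reward at least $\ell_i(g-1/i)$.

Now play in blocks. Block $k$ consists of $\ell_{i(k)}$ steps of $\sigma_{i(k)}$, where $i(k)\to\infty$ so slowly that $\ell_{i(k)}=O(k^{1/3})$. The reward of block $k$ differs from its conditional expectation given the past by $O(k^{1/3})$, so the strong law applies to these differences. The first $n$ blocks have total length $h_n\ge n$, and a.s. collect at least
$$h_n\,g-\sum_{k\le n}\frac{\ell_{i(k)}}{i(k)}-o(n)=h_n\,g-o(h_n).$$
An unfinished block changes time and reward by only $O(n^{1/3})$. Hence $X\ge g$ a.s. ∎

**Remark 6.5.** For $d=1$ we have $D_M=(-\infty,w_M]$, where $w_M=\max_x r(x)$ is the value of a linear program. Part (a) gives $X\le w_C$. By (b) and Fact 2 applied within $M$, some deterministic memoryless strategy has $\mathbb E[X]\ge w_M$, and thus $X=w_M$ a.s. This proves Fact 3.

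**Theorem 6.6.** *For mean payoff, a witness exists if and only if there are $t\in\mathbb R^d$, a flow $(y,z)$, and numbers $m_{M,i}\ge0$ and vectors $g_{M,i}\in D_M$ for all MECs $M$ and $0\le i\le3d$, such that*
$$\sum_i m_{M,i}=z(M)\ \text{ for all }M,\qquad\sum_{M,i}m_{M,i}\,U_t(g_{M,i})\ge b.\tag{$**$}$$
*Consequently, the problem is in PSPACE.*

*Proof.* Suppose $(**)$ holds. Follow the rule of Lemma 5.1(b). When it stops in $M$, draw $i$ with probability $m_{M,i}/z(M)$ and secure $X\ge g_{M,i}$ by Lemma 6.4(b). Since $U_t$ is non-decreasing, $\mathbb E[U_t(X)]\ge b$, so this strategy is a witness.

Conversely, take a witness, with $t$ from $(*)$ and a flow from Lemma 5.1(a). Partition the runs according to $C$ and the set $\{j:X_j\ge v_j\}$. For each class $B$ of positive probability put $g_B=\mathbb E[X\mid B]$. If $C=M$ on $B$, then $g_B\in D_M$ by Lemma 6.4(a), because $D_M$ is closed and convex. Moreover,
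$$U_t(g_B)\ge\mathbb E[U_t(X)\mid B].$$
For the expectation and CVaR coordinates, which are concave, this is Jensen's inequality. For a VaR coordinate, either $X_j\ge v_j$ throughout $B$ and both sides are $1$, or the right side is $0$.

So the weights $\mathbb P[B]$ and vectors $g_B$ satisfy $(**)$, except that there may be too many of them. By Carathéodory's theorem, a non-negative combination of vectors in $\mathbb R^k$ equals a non-negative combination of at most $k$ of them. Apply this, for each $M$, to
$$\sum_{B:\ C=M\text{ on }B}\mathbb P[B]\cdot\big(1,\,U_t(g_B)\big),$$
which has at most $3d+1$ coordinates. This leaves at most $3d+1$ terms per MEC and preserves both sums in $(**)$. Pad with terms of weight zero if needed.

Finally, $g\in D_M$ is expressed by linear constraints on $g$ and a circulation. Each coordinate of $U_t(g)$ can be named by a new variable, defined by at most two linear cases. So the condition of the theorem is an existential sentence over the reals, of degree two and polynomial size. The truth of such sentences is decidable in PSPACE [Can88]. ∎

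**Infinite memory can be necessary.** In [KM18] this is inferred from expectation queries, viewed as CVaR at level $1$. By [BBC+14], two memory elements suffice for expectation queries alone, so we give a direct argument. It adapts the usual example for almost-sure thresholds.

**Example 6.7.** Three states in a row have rewards $(1,0)$, $(0,0)$ and $(0,1)$. There are deterministic moves between neighbours and self-loops at both ends. Require $\mathrm{CVaR}_{1/2}(X_j)\ge\frac12$ for $j=1,2$. Weight $\frac12$ on each loop is a circulation, so Lemma 6.4(b) gives a witness.

Since $t-2(t-x)^+=x-|x-t|$, every witness has $\mathbb E[X_j]-\mathbb E|X_j-t_j|\ge\frac12$ for some $t_j$. Together with $X_1+X_2\le1$, this forces $X=(\frac12,\frac12)$ a.s. Under finite memory, a reachable recurrent class would therefore contain both ends. It would then visit the middle state with positive frequency, giving $X_1+X_2<1$, a contradiction. △

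## 7 Conclusion

Once the constraints are written as expectations of non-decreasing functions, the upper bounds of [KM18] depend on only two things: the MEC in which a run ends, and the payoffs available there. Table 1 collects the results.

| Dimension | Payoff | Complexity | Strategies |
|---|---|---|---|
| one, single constraint | either | P | deterministic, memoryless |
| one | either | P | randomized, two-memory |
| many | reachability | NP-complete; P for fixed $d$ | randomized, two-memory |
| many | mean payoff | NP-hard, in PSPACE | randomized, infinite memory |

*Table 1. The bounds proved here. With VaR constraints, the last upper bound was EXPSPACE in [KM18].*

We have not revisited the side results of [KM18] on deterministic memory updates. The PSPACE bound implies membership in EXPTIME, which that paper anticipates. It does not show that the running time is exponential only in $d$, and it leaves open whether the mean-payoff problem is in NP.

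## References

[BBC+14] T. Brázdil, V. Brožek, K. Chatterjee, V. Forejt, A. Kučera. Markov decision processes with multiple long-run average objectives. *LMCS* 10(1), 2014.

[BCMW25] T. Brihaye, K. Chatterjee, S. Mohr, M. Weininger. Risk-aware Markov decision processes using cumulative prospect theory. arXiv:2505.09514, 2025.

[BO11] N. Bäuerle, J. Ott. Markov decision processes with average-value-at-risk criteria. *Math. Methods Oper. Res.* 74(3), 2011.

[Can88] J. Canny. Some algebraic and geometric computations in PSPACE. *STOC*, 1988.

[CCP16] S. Carpin, Y. Chow, M. Pavone. Risk aversion in finite Markov decision processes using total cost criteria and average value at risk. *ICRA*, 2016.

[CG14] Y. Chow, M. Ghavamzadeh. Algorithms for CVaR optimization in MDPs. arXiv:1406.3339, 2014.

[CKK17] K. Chatterjee, Z. Křetínská, J. Křetínský. Unifying two views on multiple mean-payoff objectives in Markov decision processes. *LMCS* 13(2), 2017.

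[dA97] L. de Alfaro. *Formal Verification of Probabilistic Systems*. PhD thesis, Stanford University, 1997.

[EKVY08] K. Etessami, M. Kwiatkowska, M. Vardi, M. Yannakakis. Multi-objective model checking of Markov decision processes. *LMCS* 4(4), 2008.

[HH80] P. Hall, C. C. Heyde. *Martingale Limit Theory and Its Application*. Academic Press, 1980.

[HJ15] W. Haskell, R. Jain. A convex analytic approach to risk-aware Markov decision processes. *SIAM J. Control Optim.* 53(3), 2015.

[HK84] A. Hordijk, L. Kallenberg. Constrained undiscounted stochastic dynamic programming. *Math. Oper. Res.* 9(2), 1984.

[KM18] J. Křetínský, T. Meggendorfer. Conditional value-at-risk for reachability and mean payoff in Markov decision processes. *LICS*, 2018. arXiv:1805.02946.

[KV02] D. Krass, O. J. Vrieze. Achieving target state-action frequencies in multichain average-reward Markov decision processes. *Math. Oper. Res.* 27(3), 2002.

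[Meg22] T. Meggendorfer. Risk-aware stochastic shortest path. *AAAI*, 2022.

[MR25] J. Main, M. Randour. Mixing any cocktail with limited ingredients. arXiv:2502.18296, 2025.

[PB20] J. Piribauer, C. Baier. On Skolem-hardness and saturation points in Markov decision processes. arXiv:2004.11441, 2020.

[Put94] M. Puterman. *Markov Decision Processes*. Wiley, 1994.

[RU00] R. T. Rockafellar, S. Uryasev. Optimization of conditional value-at-risk. *J. Risk* 2, 2000.

[RU02] R. T. Rockafellar, S. Uryasev. Conditional value-at-risk for general loss distributions. *J. Banking & Finance* 26(7), 2002.

[RV89] K. Ross, R. Varadarajan. Markov decision processes with sample path constraints: the communicating case. *Oper. Res.* 37(5), 1989.

[RV91] K. Ross, R. Varadarajan. Multichain Markov decision processes with a sample path constraint: a decomposition approach. *Math. Oper. Res.* 16(1), 1991.
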